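# Rogue wave recurrence in the periodic NLS Cauchy problem, for all times and any number of unstable modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the focusing Nonlinear Schrödinger (NLS) equation for a periodic perturbation of the unstable background, of size $\epsilon$ in $H^1$, with any number $N$ of unstable modes. For an open dense set of data we prove that the solution is within $O(\epsilon)$ of an $N$-breather of Akhmediev type, uniformly for all $t\in\mathbb R$. The breather parameters move linearly in time modulo a lattice. Computing this lattice one order beyond the known approximation, we obtain a formula in elementary functions with error $O(\epsilon+\epsilon^2|t|)$. For one unstable mode, the recurrence formulas of Grinevich and Santini are thereby justified for $o(1/\epsilon)$ recurrences, and we show that they can fail after a number of recurrences of order $1/\epsilon$. The proof matches local representations of the Bloch functions in the spectral plane and keeps all the spectral gaps open.

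**Introduction.** The focusing NLS equation

$$iu_t+u_{xx}+2|u|^2u=0 \tag{1}$$

governs the envelope of weakly nonlinear wave trains in deep water, optics and plasmas. Long-wave perturbations of its background solution $e^{2it}$ grow exponentially, and this modulation instability is a standard mechanism for the formation of rogue waves (RWs). The equation is integrable [1]. Its exact solutions include the Akhmediev breather and its $N$-mode generalizations [2], which leave the background and return to it once.

We consider the $L$-periodic Cauchy problem

$$u(x,0)=1+v(x),\qquad v=\sum_{j\ne0}c_je^{ik_jx},\qquad k_j=\frac{2\pi j}{L},\qquad \epsilon=\|v\|_{H^1}\ll1, \tag{2}$$

with $L>\pi$ and $L/\pi\notin\mathbb Z$. It is globally well posed in $H^1$, and smooth data give smooth solutions [3]. There are $N=\lfloor L/\pi\rfloor$ unstable modes. For $1\le j,l\le N$, $j\neq l$, we set

$$\phi_j=\arccos\frac{k_j}{2},\quad \sigma_j=2\sin2\phi_j,\quad \Phi=\sum_j\phi_j,\quad a_{jl}=\frac{\sin(\phi_j+\phi_l)}{\sin(\phi_j-\phi_l)},$$

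$$\alpha_j=\bar c_j-e^{2i\phi_j}c_{-j},\qquad \beta_j=\bar c_{-j}-e^{-2i\phi_j}c_j .$$

Using matched asymptotic expansions, Grinevich and Santini [4] found for $N=1,2$ that the solution is a sequence of breathers whose parameters are elementary functions of $\alpha_j,\beta_j$. For $N=2$ their formulas require the two modes to appear almost simultaneously. With the finite gap method, applied earlier to this problem in [5], they treated $N=1$ in [6] and arbitrary $N$ in [7]. The leading order picture, in which different multi-breathers describe different time intervals and the modes interact pairwise, is due to [7]. Perturbations of the equation are studied in [8].

These derivations are formal. The infinitely many gaps of the stable modes are closed, and the remaining spectral data are replaced by their leading terms. To our knowledge, neither the resulting error nor the time of validity has been estimated rigorously. Known rigorous results concern the homoclinic orbits [9], the instability of a single breather [10], and the absence of gauge invariant Birkhoff coordinates near the background [11]. Riemann–Hilbert formulations of periodic problems with infinitely many gaps are given in [12].

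In this paper we prove, for every $N$, a recurrence formula with error $O(\epsilon)$ on the whole time axis (statement A below). We then give an elementary version valid for $|t|\ll\epsilon^{-2}$ (statement B). It involves the corrected amplitudes

$$\begin{aligned}\tilde\alpha_j&=\frac1L\int_0^L(\bar v-e^{2i\phi_j}v)\Big(1+\frac{4i\rho}{k_j}\Big)e^{ik_jx}dx=\alpha_j+O(\epsilon^2),\\ \tilde\beta_j&=\frac1L\int_0^L(\bar v-e^{-2i\phi_j}v)\Big(1-\frac{4i\rho}{k_j}\Big)e^{-ik_jx}dx=\beta_j+O(\epsilon^2),\end{aligned} \tag{3}$$

where $\rho$ is the zero-average primitive of $\operatorname{Re}v$.

Errors accumulate when one matches successive stages in time. We therefore fix $t$ and match in the spectral variable. We borrow the $g$-function and small norm arguments of the Deift–Zhou method [13], the inversion of large residues of [14], and the use of an entire solution of the Lax pair near spectral singularities from [15].

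Throughout, $\epsilon\le\epsilon_0(L)$. Constants in $O(\cdot)$ and $\lesssim$ depend only on $L$ unless otherwise stated.

**The $N$-breather.** Equation (1) is the compatibility condition of $\psi_x=U\psi$, $\psi_t=V\psi$, where

$$U=\begin{pmatrix}-i\lambda&u\\-\bar u&i\lambda\end{pmatrix},\qquad V=\begin{pmatrix}-2i\lambda^2+i|u|^2&2\lambda u+iu_x\\-2\lambda\bar u+i\bar u_x&2i\lambda^2-i|u|^2\end{pmatrix}.$$

Let $S=\operatorname{diag}(1,-1)$ and $f^S=\operatorname{diag}(f,1/f)$. Put $f^*(\lambda)=\overline{f(\bar\lambda)}$ for scalars and

$$\begin{pmatrix}a&b\\c&d\end{pmatrix}^*=\begin{pmatrix}d^*&-c^*\\-b^*&a^*\end{pmatrix}$$

for matrices. This operation is multiplicative and fixes $U$ and $V$.

Let $\lambda_{\pm j}=\pm i\sin\phi_j$ and $\tau_j=-ie^{-i\phi_j}$. For $\xi\in\mathbb C^N$ let $\mathbf e_j=(\xi_j+\tau_j,\ \tau_j\xi_j+1)^T$. The $N$-fold Darboux matrix [16] is

$$\mathcal D=\mathcal D_N\cdots\mathcal D_1,\qquad \mathcal D_j(\lambda)=\lambda I-\lambda_jp_j-\bar\lambda_j(I-p_j),$$

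where $p_j$ is the orthogonal projector onto $\mathcal D_{j-1}(\lambda_j)\cdots\mathcal D_1(\lambda_j)\mathbf e_j$. By construction,

$$\mathcal D^*=\mathcal D,\qquad \det\mathcal D=\prod_j(\lambda^2+\sin^2\phi_j),\qquad \mathcal D(\lambda_j)\mathbf e_j=0 .$$

Define

$$\mathcal A(\xi)=1+2i\lim_{\lambda\to\infty}\lambda^{1-N}\mathcal D_{12}=1+4\sum_j\sin\phi_j\,(p_j)_{12}. \tag{4}$$

The $N$-breather of Akhmediev type is $e^{2it}\mathcal A$, with $\xi_j$ proportional to $e^{\sigma_jt-ik_jx}$.

The projectors depend smoothly on the lines $\mathbb C\mathbf e_j$, that is, on $\xi$ in the compact manifold $(\mathbb{CP}^1)^N$. Hence the coefficients of $\mathcal D$ are bounded uniformly in $\xi$, and

$$|\mathcal A(\xi_1e^{s_1},\dots,\xi_Ne^{s_N})-\mathcal A(\xi)|\lesssim\sum_j|s_j|,\qquad s_j\in\mathbb C. \tag{5}$$

**The spectral data of the initial perturbation.** For $n>N$ let $\lambda_{\pm n}=\pm\sqrt{k_n^2/4-1}$, and put $\gamma_n=\{\lambda_n\}$ for all $n\neq0$. Let $\gamma_0$ be a circular arc from $-i$ to $i$ crossing the real axis between $\lambda_{-N-1}$ and $0$. Let $\kappa=\sqrt{\lambda^2+1}\sim\lambda$ be cut along $\gamma_0$. Then $\kappa(\lambda_{\pm j})=\cos\phi_j$, and the $\lambda_n$ are the zeros of $\sin(\kappa L)/\kappa$, all simple.

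Define

$$D_n=\{\operatorname{dist}(\lambda,\gamma_n)<3r\},\qquad \Omega=\{\operatorname{dist}(\lambda,\gamma_n)>r\ \text{ for all }n\},\qquad R_n=D_n\cap\Omega .$$

Here $r=r(L)$ is so small that the closures of the $D_n$ are disjoint topological discs not containing $0$. The collars $R_n$ are our matching regions.

Let $\mathcal H_n$ be the space of bounded holomorphic functions on $D_n$. Norms of functions of $\lambda$ are sup norms. By Cauchy's formula, a bounded holomorphic $f$ on $R_n$ splits as $f=\Pi_nf+P_nf$. Here $\Pi_nf\in\mathcal H_n$, the function $P_nf$ is holomorphic for $\operatorname{dist}(\lambda,\gamma_n)>r$, and, uniformly in $n$,

$$\|\Pi_nf\|\lesssim\|f\|,\qquad |P_nf(\lambda)|\lesssim\frac{\|f\|}{1+\operatorname{dist}(\lambda,\gamma_n)}. \tag{6}$$

Let $Y(x,t,\lambda)$ solve both Lax equations with $Y(0,0,\lambda)=I$. It is entire in $\lambda$. Write the monodromy matrix as

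$$M=Y(L,0,\lambda)=\Delta I-iQ,\qquad \operatorname{tr}Q=0,\qquad Q^2=(1-\Delta^2)I .$$

For $u=1$ the matrix $U=U_0$ satisfies $U_0C_0=-i\kappa C_0S$, where

$$C_0=\begin{pmatrix}1&\tau\\ \tau&1\end{pmatrix},\qquad \tau=\frac{-i}{\lambda+\kappa},\qquad \tau(\lambda_j)=\tau_j .$$

Both $C_0$ and $C_0^{-1}$ are bounded away from $\gamma_0$.

We expand $M$ in the Duhamel series around $e^{LU_0}$. The linear term has trace $\operatorname{tr}\big(e^{LU_0}\int_0^L(U-U_0)dx\big)=0$. Hence, for all $\lambda$,

$$M-e^{LU_0}=O(\epsilon e^{L|\operatorname{Im}\lambda|}),\qquad \Delta-\cos\kappa L=O(\epsilon^2e^{L|\operatorname{Im}\lambda|}). \tag{7}$$

On $\Omega$ we have $|\sin\kappa L|\gtrsim e^{L|\operatorname{Im}\lambda|}$. Therefore $y=\sqrt{1-\Delta^2}$ and the eigenvector matrix $C$ of $Q$ with unit diagonal are holomorphic on $\Omega$, with

$$y=(1+O(\epsilon^2))\sin\kappa L,\quad QC=yCS,\quad C=C_0+O(\epsilon),\quad y^*=y,\quad C^*=C. \tag{8}$$

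In the stable discs, $|n|>N$, we need summable bounds. With $u=1+v(x)$ and $\kappa_u=\sqrt{\lambda^2+|u|^2}$ close to $\kappa$, put

$$G(x,\lambda)=I-\frac{i}{\lambda+\kappa_u}\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix}.$$

This periodic gauge turns $U$ into $-i\kappa_uS-G^{-1}G_x$. On $D_n$,

$$G^{-1}G_x=\frac1{2i\lambda}\begin{pmatrix}0&v'\\ \bar v'&0\end{pmatrix}+O\Big(\frac{|v'|}{n^2}\Big),\qquad \kappa_u=\lambda+O\Big(\frac1{|n|}\Big).$$

By Duhamel's formula, the off-diagonal entries of $G(0,\lambda)^{-1}QG(0,\lambda)$ are $O(\delta_n)$, where

$$\delta_n=\frac1{|n|}\sup_{\lambda\in D_n}\Big(\Big|\int_0^Lv'e^{2i\lambda x}dx\Big|+\Big|\int_0^L\bar v'e^{-2i\lambda x}dx\Big|\Big)+\frac{\epsilon}{n^2}.$$

On $D_n$ we have $2\lambda-k_n=O(1)$. Expanding $e^{\pm i(2\lambda-k_n)x}$ in powers of $x$ and applying Bessel's inequality to each term gives

$$\sum n^2\delta_n^2\lesssim\epsilon^2,\qquad\text{hence}\qquad\sum\delta_n\lesssim\epsilon. \tag{9}$$

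The first diagonal entry $q\in\mathcal H_n$ equals $\sin\kappa L+O(\epsilon)$, so it is bounded away from zero on $R_n$. Consequently

$$y=q+O(\delta_n^2),\qquad C=G(0,\lambda)\,(I+O(\delta_n))\qquad\text{on }R_n. \tag{10}$$

In an unstable disc $D_j$, $1\le j\le N$, write

$$C_0^{-1}QC_0=\begin{pmatrix}q&q_+\\q_-&-q\end{pmatrix},\qquad q_\pm=O(\epsilon).$$

From $y^2=q^2+q_+q_-$, (8) and the maximum principle, $q=\sin\kappa L+O(\epsilon^2)$. So $q$ has a single zero $\nu=\lambda_j+O(\epsilon^2)$.

Conjugation by $\left(\begin{smallmatrix}1&g\\0&1\end{smallmatrix}\right)$ replaces $(q,q_+,q_-)$ by $(q-gq_-,\ q_++2qg-q_-g^2,\ q_-)$. The new upper entry is constant if

$$g=-\frac{f-f(\nu)}{2q},\qquad f=q_+-q_-g^2 .$$

The right side is a contraction on a ball of radius $O(\epsilon)$ in $\mathcal H_j$, so such a $g$ exists. A lower triangular conjugation then makes the lower entry constant in the same way, without changing the upper one. We obtain $G_j=C_0(I+O(\epsilon))$, holomorphic in $D_j$, such that

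$$G_j^{-1}QG_j=\begin{pmatrix}\eta_j&A_j\\B_j&-\eta_j\end{pmatrix},\qquad \eta_j=\sin\kappa L+O(\epsilon^2),$$

with constants $A_j=q_+(\lambda_j)+O(\epsilon^3)$ and $B_j=q_-(\lambda_j)+O(\epsilon^3)$.

Put $d_j=A_jB_j$ and $w_j=y+\eta_j$. On $R_j$,

$$w_j=2\eta_j+\frac{d_j}{w_j}=2\sin\kappa L+O(\epsilon^2), \tag{11}$$

$$C=G_j\,J(A_j,B_j)\,X_j,\qquad J(A,B)=\begin{pmatrix}1&-A/w_j\\B/w_j&1\end{pmatrix}, \tag{12}$$

where $X_j=I+O(\epsilon)$ is diagonal.

Since $1-\Delta^2=\eta_j^2+d_j$, the number $d_j$ is the value of $1-\Delta^2$ at the critical point of $\Delta$ in $D_j$. This point is unique and nondegenerate by (7). Thus $d_j$ is a constant of motion, real analytic in $v$.

To compute these constants, set $Y(x,0,\lambda_j)=C_0e^{-ik_jxS/2}\tilde Y(x)C_0^{-1}$. Then

$$\tilde Y'=\frac1{k_j}\begin{pmatrix}-2i\rho'&-e^{-i\phi_j}(\bar v-e^{2i\phi_j}v)e^{ik_jx}\\-e^{i\phi_j}(\bar v-e^{-2i\phi_j}v)e^{-ik_jx}&2i\rho'\end{pmatrix}\tilde Y,$$

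and $q_\pm(\lambda_j)$ are the off-diagonal entries of $i(-1)^j\tilde Y(L)$. Since $\rho(L)=\rho(0)$, the second Picard iteration multiplies the integrands of the first by $1\pm4i(\rho(x)-\rho(0))/k_j$. Hence

$$\begin{aligned}A_j&=-i(-1)^j\frac L{k_j}e^{-i\phi_j}\tilde\alpha_j\Big(1-\frac{4i\rho(0)}{k_j}\Big)+O(\epsilon^3),\\ B_j&=-i(-1)^j\frac L{k_j}e^{i\phi_j}\tilde\beta_j\Big(1+\frac{4i\rho(0)}{k_j}\Big)+O(\epsilon^3).\end{aligned} \tag{13}$$

Therefore *the constants of motion*

$$\mu_j:=-\frac{4k_j^2}{L^2\sigma_j^4}\,d_j\qquad\textit{satisfy}\qquad\mu_j=\frac{4\tilde\alpha_j\tilde\beta_j}{\sigma_j^4}+O(\epsilon^4). \tag{14}$$

*Being analytic and not identically zero, they are all nonzero on an open dense subset of the ball $\epsilon<\epsilon_0$.*

**The exact phases.** By (8), for $g\in\mathcal H_n$,

$$Ce^{ygS}=e^{gQ}C\qquad\text{on }R_n, \tag{15}$$

and $e^{gQ}$ is holomorphic in $D_n$. An exponent in $y\mathcal H_n$, however large, can thus be absorbed in a holomorphic left factor. We now construct exponents that have this form, up to a constant, on every collar at once.

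Put $y_0=\sin\kappa L$, and $y_n=\Pi_ny$ for $n\ne0$. By (6) and (8)–(10),

$$\sum_n(1+|n|)\,\|y-y_n\|_{R_n}\lesssim\epsilon^2 . \tag{16}$$

We have $y_0\mathcal H_0=\kappa\mathcal H_0$. For $n\neq0$, the function $y_n=\sin\kappa L+O(\epsilon^2)$ has a single zero $\nu_n=\lambda_n+O(\epsilon^2)$. So every $f\in\mathcal H_n$ can be written as

$$f=f(\nu_n)+y_ng,\qquad g\in\mathcal H_n,\qquad\|g\|\lesssim\|f-f(\nu_n)\|. \tag{17}$$

Let holomorphic functions $e_n$ on $R_n$ be given, with $\delta=\sum\|e_n\|<\infty$. Define

$$f=-\sum_{n\ne0}P_ne_n,\qquad \chi^{(1)}=f-\kappa P_0\Big[\frac{f+e_0}{\kappa}\Big].$$

By (6), $\chi^{(1)}=O(\delta)$ on $\Omega$, and it has a common limit at $\pm i\infty$. Moreover $\chi^{(1)}+e_0\in\kappa\mathcal H_0$, and $\chi^{(1)}+e_n\in\mathcal H_n$ for $n\ne0$. By (17),

$$\chi^{(1)}+e_n=h_n+yg_n+(y_n-y)g_n,\qquad h_0=0,\qquad |h_n|+\|g_n\|\lesssim\delta .$$

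By (16), the new errors $(y_n-y)g_n$ have total norm $O(\epsilon^2\delta)$. We repeat the construction with them and sum the resulting geometric series. Therefore *there is a holomorphic $\chi=O(\delta)$ on $\Omega$, with a common limit $\chi(\infty)$ at $\pm i\infty$, such that*

$$\chi+e_n\in h_n+y\mathcal H_n\ \ \textit{for all }n,\qquad h_n=O(\delta),\qquad h_0=0. \tag{18}$$

To apply this, let

$$f_j^\pm=\lambda\cos\phi_j\pm i\kappa\sin\phi_j,\qquad f^\pm=\prod_jf_j^\pm,\qquad F_j=f_j^+/f_j^- .$$

Then $f_j^+f_j^-=\lambda^2+\sin^2\phi_j$. The function $F_j$ has a simple pole at $\lambda_j$ and a simple zero at $\lambda_{-j}$, and $F_j^*=1/F_j$. Direct evaluation gives

$$F_j(\infty)=e^{2i\phi_j},\qquad F_l(\lambda_j)=a_{jl},\qquad b_j:=(2F_j\sin\kappa L)(\lambda_j)=-(-1)^j\frac{L\sigma_j^2}{2k_j}. \tag{19}$$

In particular $\mu_j=-d_j/b_j^2$. Also $F_j(i)=1$ and

$$(\log F_j)'=\frac{-i\sin2\phi_j}{\kappa\,(\lambda^2+\sin^2\phi_j)} .$$

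The residues at $\lambda_{\pm j}$ cancel and there is none at infinity, so the integral around $\gamma_0$ vanishes. The primitive starting at $i$ is therefore single valued in $D_0\setminus\gamma_0$. It has opposite boundary values on $\gamma_0$ and vanishes like a square root at $\pm i$. Hence $\log F_j\in\kappa\mathcal H_0$.

We consider $N+2$ families of functions $s_n$ on the collars:

- $s_n=\kappa$;
- $s_n=2\lambda\kappa$;
- for each $l=1,\dots,N$, the family $s_n=-i\log F_l$ for $n\neq\pm l$, with $s_l=-i\log(w_lF_l)$ and $s_{-l}=s_l^*$.

Since $|F_l|=1$ on the real axis, the branches can be chosen so that each family is invariant under $*$.

In each family $s_0\in y_0\mathcal H_0$. For $n\ne0$ we have $s_n\in\mathcal H_n$ with $s_n'=O(|n|)$, apart from an $O(\epsilon^2)$ remainder in $s_{\pm l}$ coming from (11). By (16) and (17), each family has the form $s_n=\mathrm{const}+yg_n+e_n$, with $\sum\|e_n\|\lesssim\epsilon^2$ and zero constant for $n=0$.

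Thus (18) provides corrections $\chi^x,\chi^t,\chi^1,\dots,\chi^N$ of size $O(\epsilon^2)$. We replace each $\chi$ by $(\chi+\chi^*)/2$. This preserves the property $s_n+\chi\in\mathrm{const}+y\mathcal H_n$, and it makes $\chi(\infty)$ and the constants of all stable discs real.

For $m\in\mathbb Z^N$ put

$$\Theta=e^{ix(\kappa+\chi^x)+it(2\lambda\kappa+\chi^t)}\prod_l\big(F_le^{i\chi^l}\big)^{m_l},\qquad \Theta^*=1/\Theta .$$

We conclude that *on the collars, for some $g_n\in\mathcal H_n$,*

$$\Theta=\begin{cases}e^{yg_0},&n=0,\\ K_ne^{yg_n},\quad |K_n|=1,&|n|>N,\\ K_jw_j^{-m_j}e^{yg_j},&n=j=1,\dots,N.\end{cases} \tag{20}$$

*Here $K_j=\exp i\big(xh_j^x+th_j^t+\sum_lm_lh_j^l\big)$, with constants independent of $x,t,m$ that satisfy*

$$h_j^x=\tfrac12k_j+O(\epsilon^2),\quad h_j^t=\tfrac i2\sigma_j+O(\epsilon^2),\quad e^{ih_j^j}=b_j+O(\epsilon^2),\quad e^{ih_j^l}=a_{jl}+O(\epsilon^2)\ \ (l\ne j). \tag{21}$$

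**The matching in the spectral plane.** In this section $v$ is smooth and all $\mu_j\ne0$. Fix $x\in[0,L]$, $t\in\mathbb R$ and $m\in\mathbb Z^N$, and let

$$\Psi=YC\,\Theta^S,\qquad\lambda\in\Omega .$$

We first describe $\Psi$ for large $\lambda$. Up to (23) the constants may depend on $u,x,t,m$; they will not enter the final estimate.

The columns of $YC$ are eigenvectors of $YMY^{-1}$, the monodromy matrix of $u(\cdot,t)$ based at $x$. Two steps of the usual diagonalization give a periodic gauge

$$I+\frac1{2i\lambda}\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix}+O(\lambda^{-2})$$

in which $U+i\lambda S$ has diagonal part $O(\lambda^{-1})$ and off-diagonal part $O(\lambda^{-2})$. In this gauge the off-diagonal entries of the monodromy matrix are $O(\lambda^{-2}e^{L|\operatorname{Im}\lambda|})$. Its diagonal entries are $e^{\mp i\lambda L}+O(\lambda^{-1}e^{L|\operatorname{Im}\lambda|})$, and for large $\lambda\in\Omega$ they differ by $\gtrsim e^{L|\operatorname{Im}\lambda|}$.

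Hence the first column of $YC$ has $\psi_2/\psi_1=\bar u/(2i\lambda)+O(\lambda^{-2})$, locally uniformly in $(x,t)$. The Lax equations then give

$$\partial_x\log\psi_1=-i\lambda+O(\lambda^{-1}),\qquad \partial_t\log\psi_1=-2i\lambda^2+O(\lambda^{-1}),$$

with $\psi_1(0,0)=1$. The second column follows by symmetry. Since $\kappa=\lambda+O(\lambda^{-1})$ and $2\lambda\kappa=2\lambda^2+1+O(\lambda^{-2})$, the matrix $\Psi$ is bounded on $\Omega$. As $\lambda\to i\infty$,

$$\Psi\to e^{i\vartheta S/2},\qquad 2i\lambda\,\Psi_{12}/\Psi_{22}\to u(x,t), \tag{22}$$

where

$$\vartheta=2x\chi^x(\infty)+2t\big(1+\chi^t(\infty)\big)+\sum_lm_l\big(4\phi_l+2\chi^l(\infty)\big)\in\mathbb R. \tag{23}$$

We compare $\Psi$ with the breather matrix

$$W=e^{i\Phi S}\,\mathcal D\,C_0\operatorname{diag}(1/f^+,1/f^-),$$

choosing its parameters as

$$\xi_j=\frac{A_j'}{b_j\prod_{l\ne j}a_{jl}},\qquad A_j'=A_j(-d_j)^{m_j}K_j^{-2}. \tag{24}$$

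We have $W^*=W$ and $\det W=\det C_0$. At infinity, $W\to I$ and $2i\lambda W_{12}\to e^{2i\Phi}\mathcal A(\xi)$. Both $W$ and $W^{-1}$ are holomorphic and bounded, uniformly in $\xi$, on $\Omega$ and on the stable discs.

Put

$$E=\Psi W^{-1},\qquad \delta=\epsilon+\sum_j|\mu_j|\big(|\xi_j|+|\xi_j|^{-1}\big).$$

Below, "hol" denotes a matrix holomorphic in the disc under consideration; no bound on it is needed. We claim that on every collar

$$E=\mathrm{hol}\cdot(I+E_n),\qquad \sum_n\|E_n\|\lesssim\delta. \tag{25}$$

*Stable collars.* By (10), (15) and (20),

$$\Psi=Ye^{g_nQ}G(0,\lambda)(I+O(\delta_n))K_n^S .$$

Since $|K_n|=1$ and $W^{\pm1}$ are bounded and holomorphic in $D_n$, we get $E_n=O(\delta_n)$. These bounds are summable by (9).

*The central collar.* Here $\Psi=\mathrm{hol}\cdot(I+O(\epsilon))C_0$. The matrix

$$WC_0^{-1}=e^{i\Phi S}\,\mathcal D\prod_j\frac{\lambda\cos\phi_j\,I+\sin\phi_j\,U_0}{\lambda^2+\sin^2\phi_j}$$

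is holomorphic and bounded in $D_0$, with determinant $1$. So $E_0=O(\epsilon)$.

*Unstable collars.* Since $E^*=E$, it is enough to treat $R_j$ with $1\le j\le N$. We drop the index $j$ from $A,B,d,w,\eta,K,X$.

The matrix $T=\left(\begin{smallmatrix}2\eta&A\\B&0\end{smallmatrix}\right)$ has constant determinant $-d\neq0$, so all its integer powers are holomorphic in $D_j$. By (11), $TJ(A,B)=J(A,B)\operatorname{diag}(w,-d/w)$. Therefore

$$J(A,B)\,w^{-m_jS}K^S=T^{-m_j}\operatorname{diag}\big(K,(-d)^{m_j}K^{-1}\big)\,J(A',d/A').$$

Together with (12), (15) and (20), this gives

$$\Psi=\mathrm{hol}\cdot J(A',d/A')\,X .$$

This identity is exact for every $m_j$, which is why no error accumulates over the recurrences.

Let $s=2\sin\kappa L$. If $|A'|\le1$, then by (11)

$$J(A',d/A')=Z+O(\delta),\qquad Z=\begin{pmatrix}1&-A'/s\\0&1\end{pmatrix}.$$

If $|A'|>1$, we first multiply by a holomorphic matrix of determinant $1$:

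$$\begin{pmatrix}2\eta&A'\\-1/A'&0\end{pmatrix}J(A',d/A')=\begin{pmatrix}w&A'd/w^2\\-1/A'&1/w\end{pmatrix}=Z+O(\delta),\qquad Z=\begin{pmatrix}s&0\\-1/A'&1/s\end{pmatrix}.$$

In both cases $Z^{\pm1}$ are bounded on $R_j$, so

$$E=\mathrm{hol}\cdot ZW^{-1}(I+O(\delta)).$$

It remains to see that $ZW^{-1}$ is holomorphic. The matrix $Z\operatorname{diag}(f^+,f^-)$ is holomorphic in $D_j$, and its determinant has a single simple zero, at $\lambda_j$. By (19) and (24), its kernel there is spanned by $(\xi_j,1)^T$ in both cases. The matrix $\mathcal DC_0$ annihilates the same vector at $\lambda_j$. Hence $WZ^{-1}$ has no pole. Its determinant $\det C_0$ does not vanish, so its inverse is holomorphic too. This proves (25).

Suppose now that $\delta\le\delta_*(L)$, a small constant. Since $P_n$ annihilates $E(I+E_n)^{-1}$, we have

$$P_nE=P_n\big[EE_n(I+E_n)^{-1}\big],\qquad\sum_n\|P_nE\|\lesssim\delta\,\|E\|_\Omega<\infty .$$

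The function $E-\sum_nP_nE$ extends to a bounded entire function. By Liouville's theorem and (22),

$$E=e^{i\vartheta S/2}+\sum_nP_nE .$$

This gives first $\|E\|_\Omega\le2$, and then, by (6), $E-e^{i\vartheta S/2}=O(\delta/|\lambda|)$ as $\lambda\to i\infty$. Inserting $\Psi=EW$ in (22), we find that *whenever $\delta\le\delta_*$,*

$$u(x,t)=e^{i\vartheta+2i\Phi}\mathcal A(\xi)+O(\delta), \tag{26}$$

*with a constant depending only on $L$.*

**The case of $N$ unstable modes.** Define

$$e^{z_j}=\frac{A_j}{b_j\prod_{l\neq j}a_{jl}},\qquad \hat\sigma_j=-2ih_j^t,\qquad e^{-\Lambda_{jj}}=-d_je^{-2ih_j^j},\qquad e^{\Lambda_{jl}}=e^{2ih_j^l}\ \ (l\ne j),$$

and let $\omega=2+2\chi^t(\infty)$, $\hat\phi_j=\phi_j+\chi^j(\infty)/2$. By (13), (19) and (21),

$$\begin{gathered}e^{z_j}=\frac{2ie^{-i\phi_j}\alpha_j}{\sigma_j^2\prod_{l\ne j}a_{jl}}+O(\epsilon^2),\qquad e^{-\Lambda_{jj}}=\mu_j(1+O(\epsilon^2)),\qquad e^{\Lambda_{jl}}=a_{jl}^2+O(\epsilon^2),\\ \hat\sigma_j=\sigma_j+O(\epsilon^2),\qquad \hat\phi_j=\phi_j+O(\epsilon^2),\qquad \omega=2+O(\epsilon^2).\end{gathered} \tag{27}$$

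Set

$$\begin{gathered}u_m(x,t)=e^{i\omega t+2i\Phi+4i\sum_jm_j\hat\phi_j}\,\mathcal A\big(e^{\zeta_1-ik_1x},\dots,e^{\zeta_N-ik_Nx}\big),\\ \zeta_j=z_j+\hat\sigma_jt-\sum_l\Lambda_{jl}m_l .\end{gathered} \tag{28}$$

For $x\in[0,L]$, (24) reads $\xi_j=e^{\zeta_j-ik_jx+O(\epsilon^2)}$, and the $x$-dependent term in (23) is $O(\epsilon^2)$. By (5) and periodicity in $x$, (26) becomes

$$\sup_x|u-u_m|\lesssim\epsilon+\sum_j|\mu_j|\cosh\operatorname{Re}\zeta_j, \tag{29}$$

provided the right side is small.

The matrix $\operatorname{Re}\Lambda$ is diagonally dominant, hence invertible. Let

$$m(t)=\text{an integer vector nearest to }(\operatorname{Re}\Lambda)^{-1}\operatorname{Re}(z+\hat\sigma t). \tag{30}$$

For this choice,

$$|\operatorname{Re}\zeta_j|\le\tfrac12\sum_l|\operatorname{Re}\Lambda_{jl}|=\tfrac12\log\frac1{|\mu_j|}+O(1).$$

So the right side of (29) is $O(\epsilon+\sum_j|\mu_j|^{1/2})=O(\epsilon)$, and the proviso holds at every time. In particular $u$ is bounded. Then (29) holds for all $m$, since it is trivial when its right side is not small.

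For $v\in H^1$ with all $\mu_j\ne0$, apply this to the Fourier truncations of $v$. Their $\mu_j$ converge, and $|A_j|=|d_j|/|B_j|$ stays away from zero. With bounded choices of $\operatorname{Im}z$ and $\operatorname{Im}\Lambda$, the constants converge along a subsequence. The solutions converge in $H^1$ at each fixed time, so (27) and (29) pass to the limit. We have proved the main result.

**A.** *Let $L>\pi$, $L/\pi\notin\mathbb Z$. There are $\epsilon_0,C_L>0$, depending only on $L$, with the following property. For every datum (2) with $\epsilon<\epsilon_0$ and $\mu_1\cdots\mu_N\ne0$, there are complex constants $z_j,\hat\sigma_j,\Lambda_{jl}$ and real constants $\omega,\hat\phi_j$, satisfying (27), such that the breathers (28), (30) obey*

$$\sup_{x\in\mathbb R,\ t\in\mathbb R}\big|u(x,t)-u_{m(t)}(x,t)\big|\le C_L\,\epsilon. \tag{31}$$

We first remark that $C_L$ does not depend on how small the $\mu_j$ are. The family of profiles $e^{i\theta}\mathcal A(\xi_1e^{-ik_1x},\dots,\xi_Ne^{-ik_Nx})$, with $\theta\in\mathbb R$ and $\xi\in(\mathbb{CP}^1)^N$, is compact. By density, *every solution of (1), (2) with $\epsilon<\epsilon_0$, generic or not, stays within $C_L\epsilon$ of this family for all times.*

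We next make the constants elementary. Suppose that $|\alpha_j|,|\beta_j|\ge c\epsilon$ for all $j$, and from now on let $\epsilon_0$ and the implied constants depend also on $c>0$. Drop the remainders in (27) and (14). This changes $z_j$ by $O(\epsilon)$ and all other constants by $O(\epsilon^2)$.

Now compute $m(t)$ from (30) with the new constants, so that $m(t)=O(1+|t|/|\log\epsilon|)$. For this $m$, the exact and approximate values of $\zeta_j$, and of the phase in (28), differ by $O(\epsilon+\epsilon^2|t|)$. If this quantity is at most $1$, the right side of (29) is still $O(\epsilon)$, and we apply (5). Otherwise the bound below is trivial. If $\alpha_j\beta_j$ is used in place of $\tilde\alpha_j\tilde\beta_j$, the error in $\Lambda_{jj}$ is $O(\epsilon)$, and the same argument applies. Therefore:

**B.** *Let $|\alpha_j|,|\beta_j|\ge c\epsilon$ for all $j$, and use in (28), (30) the values*

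$$e^{z_j}=\frac{2ie^{-i\phi_j}\alpha_j}{\sigma_j^2\prod_{l\ne j}a_{jl}},\quad \Lambda_{jj}=\log\frac{\sigma_j^4}{4\tilde\alpha_j\tilde\beta_j},\quad \Lambda_{jl}=\log a_{jl}^2,\quad \hat\sigma_j=\sigma_j,\quad\hat\phi_j=\phi_j,\quad\omega=2 .$$

*Then, for all $x$ and $t$,*

$$u(x,t)=u_{m(t)}(x,t)+O(\epsilon+\epsilon^2|t|). \tag{32}$$

*With $\alpha_j\beta_j$ in place of $\tilde\alpha_j\tilde\beta_j$, the error is $O(\epsilon+\epsilon|t|/|\log\epsilon|)$.*

We also remark that the order $\epsilon$ in (31) is optimal. For the data of statement B, at $t=0$ each $e^{\zeta_j}$ or its inverse is $O(\epsilon)$. Since $\mathcal A$ is smooth on $(\mathbb{CP}^1)^N$, the harmonic $k_{N+1}$ of $u_{m(0)}$ is $O(\epsilon^2)$, whereas $c_{N+1}$ can be of order $\epsilon$.

**The case $N=1$.** Formula (4) gives the Akhmediev profile

$$\mathcal A(e^{s-i\theta})=\frac{\cosh(s+2i\phi_1)+\sin\phi_1\cos\theta}{\cosh s-\sin\phi_1\cos\theta},$$

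whose modulus reaches its maximum $1+2\sin\phi_1$ only at $\xi=1$. Define the real numbers

$$T_*=\frac{\operatorname{Re}\Lambda_{11}}{\operatorname{Re}\hat\sigma_1},\qquad X_*=\frac{\hat\sigma_1T_*-\Lambda_{11}}{ik_1},\qquad \vartheta_*=\omega T_*+4\hat\phi_1 .$$

Then $u_{m+1}(x+X_*,t+T_*)=e^{i\vartheta_*}u_m(x,t)$ exactly. By (31), *the recurrence never deteriorates:*

$$u(x+pX_*,t+pT_*)=e^{ip\vartheta_*}u(x,t)+O(\epsilon)\qquad\textit{uniformly in }x,\ t\ \textit{ and }\ p\in\mathbb Z .$$

For the data of statement B, up to $O(\epsilon^2|\log\epsilon|)$,

$$T_*=\frac1{\sigma_1}\log\frac{\sigma_1^4}{4|\tilde\alpha_1\tilde\beta_1|},\qquad X_*=\frac{\arg(\tilde\alpha_1\tilde\beta_1)}{k_1}\pmod L .$$

Without the tildes these are the recurrence time $T_{\rm GS}$ and the shift found in [4, 6]. The leading value of $z_1$ gives their first peak, at

$$t=\frac1{\sigma_1}\log\frac{\sigma_1^2}{2|\alpha_1|},\qquad k_1x=\arg\alpha_1-\phi_1+\frac\pi2 .$$

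Statement B thus proves their formula for the $p$-th RW, with error $O(p\epsilon)$.

The factor $p$ cannot be removed. Take $v=2c_1\cos k_1x+2c_2\cos2k_1x$, with $c_1,c_2$ real and both of exact order $\epsilon$. Then (3) gives $\tilde\alpha_1/\alpha_1=\tilde\beta_1/\beta_1=1+2c_2/k_1^2$, so

$$T_*=T_{\rm GS}-\frac{4c_2}{\sigma_1k_1^2}+O(\epsilon^2|\log\epsilon|).$$

Therefore *a linearly stable harmonic changes the recurrence time at order $\epsilon$. After a number of recurrences of order $1/\epsilon$, it displaces the RW by a time of order one.* The $O(\epsilon)$ remainder stated in [4] holds for each fixed $p$, but not uniformly in $p$.

**The case $N=2$.** Let $\{j,l\}=\{1,2\}$. With the leading order constants, $\operatorname{Re}\zeta_j$ vanishes at

$$t=\frac1{\sigma_j}\Big[\log\frac{a_{12}\sigma_j^2}{2|\alpha_j|}+m_j\log\frac{\sigma_j^4}{4|\alpha_j\beta_j|}+m_l\log a_{12}^2\Big].$$

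For $m_1=m_2=p-1$ these are the times found in [4] for the $p$-th appearance of two synchronized modes. In (30) the two counters advance independently. Statements A and B therefore cover, with the same error bounds, the separation of the modes and all later collisions between different generations, which were described at leading order in [7].

**Conclusions and open problems.** For any number of unstable modes and an open dense set of small data, the solution of (1), (2) follows the breathers (28) for all times, with the optimal error $O(\epsilon)$. Apart from oscillations of that size, the stable modes act only by changing the finitely many constants (27). The exact constants are given by convergent iterations. Their elementary approximations suffice for $|t|\ll\epsilon^{-2}$.

Our estimates are not uniform in $L$. Two limits remain open: a) $L/\pi$ close to an integer, where two resonant points merge at $\lambda=0$; b) $N\to\infty$ with $\epsilon$ fixed. It would also be interesting to justify the perturbation theory of [8], in which the $\mu_j$ are no longer conserved.
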